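\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Span}[1]{\langle#1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cod}{cod}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Generic rank additivity via families of decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Strassen conjectured that tensor rank is additive under direct sums. Shitov disproved this with specially constructed tensors, which leaves the question of what happens for general ones. We give a criterion for additivity that depends only on the dimension of a family of pairs of tensors. It implies that, for every order $k\ge 3200$ and every $n\ge 2$, Strassen's conjecture holds for a general pair of tensors in $(\C^n)^{\otimes k}$, of any ranks up to and including the generic rank. Moreover, every minimal decomposition of the direct sum consists of minimal decompositions of the two summands.
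\end{abstract}

\maketitle

\section{Introduction}

The \emph{rank} $\rk T$ of a tensor $T$ is the least number of rank-one tensors that add up to $T$. One of the oldest questions about it comes from algebraic complexity: can two independent problems be solved together more cheaply than separately? In 1973 Strassen \cite{Str} conjectured that they cannot, that is,
\[
\rk(T\oplus T')=\rk T+\rk T'.
\]
He considered tensors of order three. For the question in arbitrary order and its variants, see \cite[Section 3]{CMM}. A stronger form asks that every minimal decomposition of $T\oplus T'$ \emph{splits}, meaning that it is the union of a decomposition of $T$ and one of $T'$, each in its own tensor space.

Sch\"onhage \cite{Sch} showed that border rank is not additive, and Shitov \cite{Shi} disproved the conjecture itself; see also \cite{BFPSS}. Additivity does hold for many special tensors. These include three-way tensors with a two-dimensional factor \cite{JT}, small three-way tensors \cite{BPR}, tensors whose rank is computed by the substitution method \cite{LM}, and sums with a Hankel summand \cite{Li}.

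General tensors are a natural test case, because their rank is far larger than the lower bounds given by flattenings. In $(\C^n)^{\otimes k}$ the generic rank $g$ is close to $n^k/(k(n-1)+1)$. The flattening criterion of Casarotti, Massarenti and Mella \cite{CMM}, whose symmetric counterpart appears in Teitler's work \cite{Tei}, gives additivity for general tensors of ranks $r,s\le n^{\lfloor k/2\rfloor}$. Identifying the two ambient spaces maps $T\oplus T'$ to $T+T'$, and this elementary remark covers $r+s\le g$. For two tensors of generic rank, it gives only half of the conjectured value. Generic additivity in order three is the subject of the recent preprint \cite{Cub}. Here we settle the problem in all high orders, for all dimensions and all ranks.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $k\ge\min\{3200,\,24n\}$. Let $g$ be the generic rank in $(\C^n)^{\otimes k}$, and let $1\le r,s\le g$. If $(T,T')$ is a general pair of tensors of ranks $r$ and $s$ in $(\C^n)^{\otimes k}$, then
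\[
\rk(T\oplus T')=r+s
\]
and every minimal decomposition of $T\oplus T'$ splits. In particular, the direct sum of a general pair of tensors has rank $2g$.
\end{theorem}

The point of the constant $3200$ is that it does not depend on $n$; we have not optimized it. We do not treat lower orders, or summands of different formats.

Rank-one tensors in $(\C^n)^{\otimes k}$ depend on $w=k(n-1)+1$ parameters, so pairs of ranks $r$ and $s$ depend on at most $(r+s)w$. Theorem \ref{thm:main} follows from a criterion which says that a family of counterexamples cannot come close to this dimension.

\begin{theorem}\label{thm:criterion}
Let $n\ge2$ and $k\ge\min\{3200,\,24n\}$. Let $\calS\subset(\C^n)^{\otimes k}\times(\C^n)^{\otimes k}$ be irreducible and locally closed. Assume that
\begin{enumerate}
\item $\rk T=r$ and $\rk T'=s$ for all $(T,T')\in\calS$, and
\item $\dim\calS\ge(r+s-6)w$.
\end{enumerate}
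Then, for general $(T,T')\in\calS$, every decomposition of $T\oplus T'$ with at most $r+s$ terms splits.
\end{theorem}

A direct parameter count does not prove this. A term that contributes to both $T$ and $T'$ has about $2w$ parameters, and it might do the work of two terms. We identify the two copies of $\C^n$ in all factors except the first two. Both tensors can still be recovered, and such a term now has at most $2n$ surplus parameters. The off-diagonal blocks of the direct sum must vanish, and the main task is to show that these equations cost more than the surplus. The terms need not be in general position, so we estimate the cost on an arbitrary family of decompositions. The outcome is that fewer than $k$ terms contribute to each off-diagonal block. The classical substitution method, for which we refer to \cite{LM,BPR}, then shows that none does.

A tensor is \emph{identifiable} if it has only one minimal decomposition, up to the order of the terms. The splitting statement has the following immediate consequence.

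\begin{corollary}
In the setting of Theorem \ref{thm:main}, the tensor $T\oplus T'$ is identifiable if and only if both $T$ and $T'$ are.
\end{corollary}

\subsection*{Structure of the paper}
Section \ref{sec:basics} contains the facts we need about secant varieties, together with our tools for counting parameters. In Section \ref{sec:criterion} we reduce both theorems to two propositions. The first bounds the number of mixed terms when $n$ is large and is proved in Section \ref{sec:few}. The second bounds the secant defects of $(\mathbb P^{n-1})^k$ and is proved in Section \ref{sec:defect}. Numerical estimates are checked in Appendix \ref{app}.

\section{Basics and background}\label{sec:basics}

\subsection{Segre varieties and their secants}
Let $V=\C^n$. The nonzero rank-one tensors form a smooth variety $X_q\subset V^{\otimes q}$ of dimension $w_q=q(n-1)+1$. Thus $w=w_k$. The tangent space at $p=v_1\otimes\dots\otimes v_q$ is
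\[
\TT_p=\sum_{j=1}^q v_1\otimes\dots\otimes v_{j-1}\otimes V\otimes v_{j+1}\otimes\dots\otimes v_q .
\]
We call the $j$-th summand a \textbf{fibre in direction $j$}.

Let $\sigma_r\subset V^{\otimes k}$ be the closure of the set of tensors of rank at most $r$. It is irreducible, and the \textbf{generic rank} $g$ is the least $r$ with $\sigma_r=V^{\otimes k}$. For $r\le g$, a general point of $\sigma_r$ has rank $r$. A general pair of ranks $r$ and $s$ means a general point of $\sigma_r\times\sigma_s$. By Terracini's Lemma, $\dim\sigma_r$ is the dimension of the span of $r$ general tangent spaces.

\begin{theorem}[{Abo--Ottaviani--Peterson \cite[Theorem 5.2]{AOP}}]\label{thm:AOP}
Let $q\ge3$, and let $t$ be the largest multiple of $n$ with $t\le n^q/w_q$. Then $t$ general tangent spaces to $X_q$ are independent, and $t+n$ of them span $V^{\otimes q}$.
\end{theorem}

\subsection{Inductive methods}
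A \textbf{configuration} in $U_1\otimes\dots\otimes U_k$ is a collection of tangent spaces and of fibres in prescribed directions, taken at general rank-one tensors. Its \textbf{weight} is the sum of their dimensions. It is \textbf{subabundant} if the weight is at most the ambient dimension, and \textbf{superabundant} if it is at least the ambient dimension. It has \textbf{maximal rank} if the dimension of its span is the minimum of these two numbers.

Given $U_j=U_j'\oplus U_j''$, we \textbf{slice} a configuration into two configurations, with $U_j$ replaced by $U_j'$ and by $U_j''$, as follows.
\begin{itemize}
\item Each tangent space is assigned to one slice, and it gives a fibre in direction $j$ in the other.
\item Each fibre in direction $j$ gives such a fibre in both slices.
\item Each other fibre is assigned to one slice.
\end{itemize}
The two weights add up to the original one.

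\begin{theorem}[{\cite[Theorems 3.4 and 3.5]{AOP}}]\label{thm:slicing}
If the two slices have maximal rank, and they are both subabundant or both superabundant, then the original configuration has maximal rank.
\end{theorem}

\begin{remark}\label{rmk:points}
If $\dim U_j=1$, a fibre in direction $j$ is spanned by a general rank-one tensor, and we call it a \emph{point}. Since rank-one tensors span the ambient space, adding points preserves maximal rank.
\end{remark}

\subsection{Counting parameters}
Let $\K$ be the algebraic closure of the function field of an irreducible complex variety. We regard a vector or a subspace that depends rationally on the point of this variety as an object over $\K$. We keep the symbols $V$ and $X_q$ after extending scalars. If $I$ is a set of indices, then $x_I$ stands for $(x_i)_{i\in I}$.

\begin{definition}
Let $x$ and $\omega$ be $\K$-points of complex varieties, and let $\C(\omega)$ be the field generated by the coordinates of $\omega$. We write $H(x\mid\omega)$ for the transcendence degree of $\C(x,\omega)$ over $\C(\omega)$. If $x$ is regarded as a point of an irreducible variety $A$, its \textbf{codimension given $\omega$} is
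\[
\cod(x\mid\omega)=\dim A-H(x\mid\omega).
\]
We take $A=V$ for a vector, $A=X_q$ for a rank-one tensor, and products of these for tuples. We omit $\omega$ when it is constant.
\end{definition}

The following standard properties will be used throughout.
\begin{enumerate}
\item[(a)] $\cod(x,x'\mid\omega)=\cod(x\mid\omega)+\cod(x'\mid x,\omega)$.
\item[(b)] $\cod(x\mid\omega)\ge0$, and it does not decrease when $\C(\omega)$ is enlarged.
\item[(c)] If $x$ lies on a closed subset of $A$ which is defined over $\C(\omega)$ and has codimension at least $c$ at $x$, then $\cod(x\mid\omega)\ge c$.
\item[(d)] For a point $x$ of an affine space, $H(x\mid\omega)$ is the dimension of the $\K$-vector space of all $\partial x$, where $\partial$ is a derivation of $\K$ vanishing on $\C(\omega)$.
\end{enumerate}

\subsection{Tangent spaces at special points}
If many tangent spaces have a small span, their points must be in special position. We need a quantitative form of this fact.

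\begin{lemma}\label{lem:borel}
Let $F\subset V^{\otimes q}$ be a subspace, and let
\[
\Gamma(F)=\{p\in X_q:\dim(\TT_p\cap F)\ge w_q/2\}.
\]
\begin{enumerate}
\item If $\dim F\le n^q/4$, then $\Gamma(F)$ has codimension at least $n/2$ in $X_q$.
\item If $2\dim F\le n^{q/2}$, then it has codimension at least $(w_q-1)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The projectivizations of the sets $\Gamma(F)$ are the fibres of a proper map to a Grassmannian. By semicontinuity and Borel's fixed point theorem, we may assume that $F$ is fixed by the standard Borel subgroup of $\mathrm{GL}(V)^q$. Then $F$ is spanned by the basis tensors $e_x=e_{x_1}\otimes\dots\otimes e_{x_q}$ with $x$ in a set $D\subset\{1,\dots,n\}^q$ that is closed under lowering coordinates. Moreover, $\Gamma(F)$ is a union of Borel orbits. If it is nonempty of codimension $c$, it therefore contains some $e_x$ with $\sum_j(n-x_j)=c$.

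We claim that $|D|\ge\frac12\prod_jx_j$. This is clear if $x\in D$. Otherwise, one of the $q$ coordinate lines through $x$ contains at least $w_q/(2q)>(n-1)/2$ elements of $D$. So $D$ contains an element obtained from $x$ by replacing one coordinate with an integer that is at least $n/2$, and the claim follows.

Statement (1) now follows from $\prod_jx_j\ge n^q(1-c/n)$. Concavity of the logarithm gives $x_j\ge n^{(x_j-1)/(n-1)}$. Hence $\prod_jx_j\ge n^{q-c/(n-1)}$, which proves (2).
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $F\subset V^{\otimes q}$ be a subspace defined over $\C(\omega)$, let $p_i\in X_q$ for $i\in I$, and set $\tau=\dim\big(F+\sum_{i}\TT_{p_i}\big)/F$.
\begin{enumerate}
\item If $\dim F+\tau\le n^q/4$, then $\cod(p_I\mid\omega)\ge\frac n2\big(|I|-2\tau/w_q\big)$.
\item If $2(\dim F+\tau)\le n^{q/2}$, then $\cod(p_I\mid\omega)\ge\frac{w_q-1}2\big(|I|-2\tau/w_q\big)$.
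\item If $\sum_ip_i\in F$, then $\cod(p_I\mid\omega)\ge\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the points and put $F_i=F+\sum_{j\le i}\TT_{p_j}$. If $p_i\notin\Gamma(F_{i-1})$, then $\dim F_i/F_{i-1}>w_q/2$. This happens for at most $2\tau/w_q$ indices. For each other index, Lemma \ref{lem:borel} and (c) bound $\cod(p_i\mid p_1,\dots,p_{i-1},\omega)$ from below. Adding these bounds proves (1) and (2).

In case (3), every tuple $(\partial p_i)_i$ as in (d) lies in the kernel of the sum map $\bigoplus_i\TT_{p_i}\to V^{\otimes q}/F$. This map has rank $\tau$.
\end{proof}

\section{Additivity via families of decompositions}\label{sec:criterion}

In this section we prove Theorems \ref{thm:main} and \ref{thm:criterion}, using Propositions \ref{pro:few} and \ref{pro:defect}. The direct sum $T\oplus T'$ lies in $(V\oplus V)^{\otimes k}$, where $T$ uses the first copy of $V$ in every factor and $T'$ uses the second. We write a decomposition as
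\begin{equation}\label{eq:dec}
T\oplus T'=\sum_{i=1}^z(a_i^1,b_i^1)\otimes\dots\otimes(a_i^k,b_i^k),\qquad (a_i^j,b_i^j)\ne0.
\end{equation}
Its \textbf{mixed terms} are those indexed by
\[
Y=\{i:a_i^1\ne0,\ b_i^2\ne0\}\quad\text{or}\quad Y'=\{i:b_i^1\ne0,\ a_i^2\ne0\}.
\]
We set $y=|Y|$. Our first lemma needs no generality assumption.

\begin{lemma}\label{lem:substitution}
Assume that $z\le\rk T+\rk T'$.
\begin{enumerate}
\item If $y<k$, then $Y=\varnothing$.
\item If $Y=Y'=\varnothing$, then the decomposition splits.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose linear maps $f_j:V\to V$ with $f_1=0$, and apply $(a,b)\mapsto a+f_j(b)$ in the $j$-th factor. This turns \eqref{eq:dec} into an expression for $T$ in which the terms with $a_i^1=0$ vanish. For each $j\ne1$, we can choose $f_j$ so that one prescribed term with $b_i^j\ne0$ vanishes too. In the same way we get an expression for $T'$ in which the terms with $b_i^2=0$ vanish. There, each $j\ne2$ can be used to remove one prescribed term with $a_i^j\neq0$.

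Suppose that $0<y<k$, and pick $i_0\in Y$. Remove it from the expression for $T$ using the second factor, and from the expression for $T'$ using the first. Assign distinct factors $j\ge3$ to the other elements of $Y$. As $(a_i^j,b_i^j)\ne0$, each of them can be removed from at least one expression. Now every index survives at most once, and $i_0$ does not survive at all. Hence $\rk T+\rk T'\le z-1$, a contradiction.

For (2), if $a_i^1\ne0$ then $b_i^2=0$, so $a_i^2\ne0$, and so $b_i^1=0$. Thus the first factor of each term lies in one of the two copies of $V$. Projecting only that factor, we see that the two groups of terms add up to $T$ and to $T'$ respectively, inside $(V\oplus V)^{\otimes k}$. They must therefore have exactly $\rk T$ and $\rk T'$ elements. If a term of the first group had some $b_i^j\ne0$, a suitable $f_j$ would give a shorter expression for $T$. The same applies to the second group.
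\end{proof}

Let $\calS$ be as in Theorem \ref{thm:criterion}. Fix $z\le r+s$ and prescribe which of the vectors $a_i^j,b_i^j$ are zero. The tuples of vectors that satisfy \eqref{eq:dec} for some $(T,T')\in\calS$ then form a locally closed set. Over all choices, these sets have finitely many irreducible components. So for general $(T,T')\in\calS$, every decomposition with at most $r+s$ terms lies in a component that dominates $\calS$.

\begin{notation}\label{not:family}
Until the end of Section \ref{sec:few}, we fix a dominant component $\calZ$, and $\K$ is the algebraic closure of its function field. We regard \eqref{eq:dec} as an identity over $\K$. Then
\begin{equation}\label{eq:hyp}
H(T,T')=\dim\calS\ge(z-6)w.
\end{equation}
Choose $\theta\in\C^*$ such that all the vectors $a_i^j+\theta b_i^j$ are nonzero, and put
\[
u_i=a_i^1,\quad v_i=a_i^2,\quad u_i'=b_i^1,\quad v_i'=b_i^2,\quad
C_i=\bigotimes_{j=3}^k(a_i^j+\theta b_i^j)\in X_{k-2}.
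\]
Apply $(a,b)\mapsto a+\theta b$ in the last $k-2$ factors. The four blocks in the first two factors give
\begin{gather}
T=\sum_iu_i\otimes v_i\otimes C_i,\qquad \theta^{k-2}T'=\sum_iu_i'\otimes v_i'\otimes C_i,\label{eq:diag}\\
\sum_{i\in Y}u_i\otimes v_i'\otimes C_i=0,\qquad\sum_{i\in Y'}u_i'\otimes v_i\otimes C_i=0.\label{eq:off}
\end{gather}
For $i\in Y$, let $M_i=u_i\otimes v_i'\otimes C_i\in X_k$, and set
\[
\mu=\cod(M_Y),\qquad\tau=\dim\sum_{i\in Y}\TT_{M_i}.
\]
\end{notation}

\begin{lemma}\label{lem:basic}
We have $\tau\le\mu\le6w+2ny$ and $yw\le6w+2n\tau$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:tangent}(3) and \eqref{eq:off} give $\tau\le\mu$.

An index outside $Y$ gives a nonzero term in at most one of the two sums in \eqref{eq:diag}. So it contributes at most $w$ parameters. For $i\in Y$, each of the two terms lies in an $n$-dimensional vector space determined by $M_i$. Hence
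\[
H(T,T')\le(z-y)w+(yw-\mu)+2ny,
\]
and \eqref{eq:hyp} gives the bound on $\mu$.

Next, contract the second factor with a linear form that vanishes on no $v_i'$ with $i\in Y$. This maps $\TT_{M_i}$ onto $\TT_{u_i\otimes C_i}$, so $E=\sum_{i\in Y}\TT_{u_i\otimes C_i}$ has dimension at most $\tau$. Up to the order of the factors, every derivative of $\sum_{i\in Y}u_i\otimes v_i\otimes C_i$ lies in $V\otimes E$. By (d), this partial sum has at most $n\tau$ parameters. Contracting the first factor gives the same bound for the corresponding part of $T'$. Thus $H(T,T')\le(z-y)w+2n\tau$, and we use \eqref{eq:hyp} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
It is enough to show that $y<k$. Indeed, exchanging $T$ and $T'$ then gives $|Y'|<k$ as well, and Lemma \ref{lem:substitution} applies.
\begin{itemize}
\item \emph{Case $k\ge24n$.} Lemma \ref{lem:basic} gives $y(w-4n^2)\le6(2n+1)w$. Since $w>24n(n-1)\ge12n^2$, we get $y<9(2n+1)\le24n\le k$.
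\item \emph{Case $3200\le k<24n$.} Proposition \ref{pro:few} gives $y\le51w$. By Lemma \ref{lem:A1}, we have $2\tau\le2yw\le102w^2\le n^{k/2}$. So Lemma \ref{lem:tangent}(2), with $F=0$, gives $\mu\ge(w-1)y/2-\tau$. Together with Lemma \ref{lem:basic}, this yields
\[
\frac{(w-1)y}4\le\mu\le6w+2ny.
\]
Since $w\ge18n$, we have $(w-1)/4-2n\ge w/8$. Therefore $y\le48<k$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\calS$ be a dense open subset of $\sigma_r\times\sigma_s$ on which the ranks are $r$ and $s$. By Proposition \ref{pro:defect}, its dimension is at least $(r+s-6)w$. A minimal decomposition of $T\oplus T'$ has at most $r+s$ terms, so it splits by Theorem \ref{thm:criterion}. Hence it has exactly $r+s$ terms.
\end{proof}

\section{There are few mixed terms}\label{sec:few}

We keep Notation \ref{not:family} and assume that $3200\le k<24n$. Proposition \ref{pro:defect} and the hypothesis on $\dim\calS$ both control the length; the latter gives directly $(z-6)w\le\dim\calS\le2n^k$. Put
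\[
\lambda=\left\lceil 24n^2/w\right\rceil+2.
\]
By Lemma \ref{lem:A1},
\begin{equation}\label{eq:sizes}
\lambda\le n/32\qquad\text{and}\qquad z\le3n^k/w.
\end{equation}

\begin{proposition}\label{pro:few}
We have $y\le51w$.
\end{proposition}
\begin{proof}
\emph{Step 1: removing the terms whose $C_i$ have small span.}
Choose $Z_0\subset\{1,\dots,z\}$ that maximizes $|Z_0|-\lambda\dim\Span{C_{Z_0}}$. Let $L=\Span{C_{Z_0}}$, and let $Z$ be the complement of $Z_0$. Comparing $Z_0$ with the empty set gives
\begin{equation}\label{eq:L}
\dim L\le|Z_0|/\lambda\le n^{k-2}/8,
\end{equation}
where the second inequality follows from \eqref{eq:sizes}. Comparing it with $Z_0\cup J$ gives
\begin{equation}\label{eq:stable}
|J|\le\lambda\dim\big(\Span{C_J}+L\big)/L\qquad\text{for all }J\subset Z.
\end{equation}

Put $I=Y\cap Z$ and $I'=Y'\cap Z$. For $i\in Z$, let $x_i$ consist of $C_i$ and of the nonzero vectors among $u_i,u_i',v_i,v_i'$. Two of these vectors are always nonzero. If three are, then $i\in I\cup I'$, and if four are, then $i\in I\cap I'$. As $w_{k-2}+2n=w+2$, the ambient variety of $x_Z$ has dimension at most
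\[
|Z|(w+2)+n(|I|+|I'|).
\]
In each term indexed by $Z$, we may rescale the first three factors by scalars with product one. This torus of dimension $2|Z|$ preserves $\calZ$ and acts freely on $x_Z$. It fixes $L$ and each summand in \eqref{eq:diag}. So, given $L$, the summands indexed by $Z$ have at most $H(x_Z\mid L)-2|Z|$ parameters.

The remaining summands lie in $V\otimes V\otimes L$, and $H(L)\le w\dim L$ because $L$ is spanned by rank-one tensors. Their total cost is thus at most $(w+2n^2)\dim L$. By \eqref{eq:L} and $\lambda\ge2+4n^2/w$, this is at most $|Z_0|w/2$. Hence
\[
H(T,T')\le|Z_0|w/2+|Z|w+n(|I|+|I'|)-\cod(x_Z\mid L),
\]
and by \eqref{eq:hyp},
\begin{equation}\label{eq:budget}
|Z_0|w/2+\cod(x_Z\mid L)\le6w+n(|I|+|I'|).
\end{equation}

\emph{Step 2: bounding the number of relations.}
Put $F=V\otimes L$ and $p_i=v_i'\otimes C_i\in X_{k-1}$ for $i\in I$. Let $e$ be the dimension of the space of linear relations among the $p_i$ modulo $F$. Define $e'$ in the same way for the tensors $v_i\otimes C_i$ with $i\in I'$. By \eqref{eq:off},
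\begin{equation}\label{eq:modL}
\sum_{i\in I}u_i\otimes p_i\in V\otimes F.
\end{equation}
Given $p_I$ and $L$, this imposes $n(|I|-e)$ independent linear conditions on $u_I$. Likewise, the second equation in \eqref{eq:off} imposes $n(|I'|-e')$ conditions on $u'_{I'}$. Set
\[
\kappa_0=\cod(C_Z\mid L),\qquad
\varphi=\cod(v_I'\mid C_Z,L),\qquad
\varphi'=\cod(v_{I'}\mid C_Z,L).
\]
Apply (a), (b) and (c) to the variables in the order $C_Z,v_I',v_{I'},u_I,u'_{I'}$, followed by the others. We get
\[
\cod(x_Z\mid L)\ge\kappa_0+\varphi+\varphi'+n(|I|-e)+n(|I'|-e').
\]
So \eqref{eq:budget} becomes
\begin{equation}\label{eq:budget2}
|Z_0|w/2+\kappa_0+\varphi+\varphi'\le6w+n(e+e').
\end{equation}

Let $\kappa=\cod(p_I\mid L)$. The map $(V\smallsetminus0)\times X_{k-2}\to X_{k-1}$ is surjective with one-dimensional fibres, so $\kappa\le\kappa_0+\varphi$. Lemma \ref{lem:key} below gives $\kappa+\varphi\ge2(n+1)e$, and therefore
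\[
\kappa_0/2+\varphi\ge(n+1)e.
\]
By symmetry, $\kappa_0/2+\varphi'\ge(n+1)e'$. Substituting in \eqref{eq:budget2}, we obtain $|Z_0|w/2+e+e'\le6w$. Using \eqref{eq:budget2} once more,
\begin{equation}\label{eq:kappa}
|Z_0|\le12\qquad\text{and}\qquad\kappa\le6w(n+1).
\end{equation}

\emph{Step 3: bounding the number of terms.}
Choose a linear form $\xi$ that vanishes on no $u_i$ with $i\in I$, and let $q_i=\xi(u_i)p_i$. By \eqref{eq:modL}, we have $\sum_{i\in I}q_i\in F$. Rescaling $|I|$ points changes the codimension by at most $|I|$. So Lemma \ref{lem:tangent}(3) gives
\[
\tau_I:=\dim\Big(F+\sum_{i\in I}\TT_{p_i}\Big)\Big/F\le\cod(q_I\mid L)\le\kappa+|I|.
\]
By \eqref{eq:L}, \eqref{eq:kappa} and Lemma \ref{lem:A1}, we have $\dim F+\tau_I\le n^{k-1}/4$. Now Lemma \ref{lem:tangent}(1) gives
\[
\kappa\ge\frac n2\left(|I|-\frac{2(\kappa+|I|)}{w_{k-1}}\right)\ge\frac{n|I|}4-\kappa.
\]
Thus $|I|\le48w(n+1)/n\le50w$, and $y\le|I|+|Z_0|\le51w$.
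\end{proof}

It remains to prove the estimate used in Step 2. We distinguish two kinds of dependent points. If the tangent space at the point has large codimension in its sum with the span of the others, the point may cost fewer than $n$ parameters. We recover this shortfall from the points that form a basis.

\begin{lemma}\label{lem:key}
In the notation of the proof of Proposition \ref{pro:few}, we have $\kappa+\varphi\ge2(n+1)e$.
\end{lemma}
\begin{proof}
For $J\subset I$, write $F_J=F+\Span{p_J}$. Start with $J=I$. As long as possible, remove an index $i\in J$ that satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $p_i\notin F_{J\smallsetminus i}$;
\item[(ii)] $p_i\in F_{J\smallsetminus i}$ and $\dim\TT_{p_i}/(\TT_{p_i}\cap F_J)\ge3n$.
\end{enumerate}
A removal of type (i) does not change the number of relations modulo $F$, and one of type (ii) lowers it by one. In case (ii), the set $X_{k-1}\cap F_{J\smallsetminus i}$ has codimension at least $3n$ at $p_i$, because its tangent space does. So
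\begin{equation}\label{eq:high}
\cod(p_i\mid p_{J\smallsetminus i},L)\ge3n.
\end{equation}

From now on, $J$ is the set that remains at the end. Every $i\in J$ satisfies
\begin{equation}\label{eq:low}
\dim\TT_{p_i}/(\TT_{p_i}\cap F_J)<3n.
\end{equation}
Choose $B\subset J$ such that $p_B$ is a basis of $F_J/F$, and put $h=|B|$ and $e_0=|J|-h$. There were exactly $e-e_0$ removals of type (ii).

\emph{The points outside the basis.}
For $i\in J$, let $S_i=\{v\in V:v\otimes C_i\in F_J\}$ and $s_i=\dim S_i\ge1$. We claim that
\begin{equation}\label{eq:si}
\sum_{i\in J}s_i\le\lambda h.
\end{equation}
List $J$ in order of decreasing $s_i$. Let $G\subset J$ consist of the indices for which $C_i$ is independent of the earlier ones modulo $L$. By \eqref{eq:stable}, for every $m\ge1$,
\[
|\{i\in J:s_i\ge m\}|\le\lambda\,|\{i\in G:s_i\ge m\}|.
\]
Summing over $m$ gives $\sum_Js_i\le\lambda\sum_Gs_i$. The spaces $S_i\otimes C_i$ with $i\in G$ are independent modulo $F=V\otimes L$, and they lie in $F_J$. So $\sum_Gs_i\le h$, which proves \eqref{eq:si}.

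Since $v_i'\in S_i$, for $i\in J\smallsetminus B$ we have
\[
\cod(v_i'\mid v_B',C_Z,L)\ge n-s_i,\qquad\cod(p_i\mid p_B,L)\ge n-s_i.
\]
For the second inequality, note that the projective class of $C_i$ has at most $w_{k-1}-n$ parameters, and that $p_i\in S_i\otimes C_i$. Adding these bounds and using \eqref{eq:si},
\begin{equation}\label{eq:nonbasis}
\varphi\ge ne_0-\lambda h,\qquad\cod(p_{J\smallsetminus B}\mid p_B,L)\ge ne_0-\lambda h.
\end{equation}

\emph{The points of the basis.}
We claim that
\begin{equation}\label{eq:basis}
\cod(p_B\mid L)\ge nh/8.
\end{equation}
We may assume that $h>0$. Let $t=\lceil h/n\rceil$, and choose $\lfloor h/t\rfloor$ disjoint subsets of $B$ of size $t$. Together they contain at least $h/2$ indices. By \eqref{eq:low}, the tangent spaces at the points of one subset span, modulo $F$, a space of dimension at most $h+3nt\le4nt$. By \eqref{eq:L} and Lemma \ref{lem:A1},
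\[
\dim F+4nt\le n^{k-1}/8+4(z+n)\le n^{k-1}/4.
\]
So by Lemma \ref{lem:tangent}(1), each subset has codimension given $L$ at least
\[
\frac n2\left(t-\frac{8nt}{w_{k-1}}\right)\ge\frac{nt}4.
\]
These bounds add up by (a) and (b), which proves \eqref{eq:basis}.

\emph{Conclusion.}
Consider first $B$, then $J\smallsetminus B$, and then the removed indices in reverse order. From \eqref{eq:basis}, \eqref{eq:nonbasis} and \eqref{eq:high} we get
\[
\kappa\ge nh/8+ne_0-\lambda h+3n(e-e_0).
\]
Adding the bound on $\varphi$ gives
\[
\kappa+\varphi\ge2ne+n(e-e_0)+(n/8-2\lambda)h.
\]
By \eqref{eq:sizes} and \eqref{eq:si}, we have $(n/8-2\lambda)h\ge2\lambda h\ge2e_0$. So the right-hand side is at least $2ne+2e$.
\end{proof}

\section{The secant defects of $(\mathbb P^{n-1})^k$ are small}\label{sec:defect}

This section is independent of the previous two. For $r\le g$, Theorem \ref{thm:AOP} gives $\dim\sigma_r\ge(r-n)w$. We need to replace $n$ by a constant. To do so we start with an uneven slicing, which produces two coprime weights, and then use these weights to fill the later slices exactly.

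\begin{proposition}\label{pro:defect}
If $n\ge2$ and $k\ge10$, then $\dim\sigma_r\ge(r-3)w$ for all $r\le g$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:AOP}, we may assume that $n\ge4$. It suffices to show that a configuration of $r$ tangent spaces has maximal rank for
\[
r=r_-:=\lfloor n^k/w\rfloor-1\qquad\text{and}\qquad r=r_+:=\lceil n^k/w\rceil+1.
\]
Indeed, we then have $\dim\sigma_r=rw$ for $r\le r_-$, and $g\le r_+\le r_-+3$. Lemma \ref{lem:A2} checks that the numbers chosen below are nonnegative and that Theorem \ref{thm:AOP} applies where we use it.

Slice the first factor as $\C\oplus\C^{n-1}$. Assign $r'$ tangent spaces to the first slice and $r''=r-r'$ to the second. Here $r'$ is
\[
\frac{n^{k-1}-r}{w-n},
\]
rounded down for $r=r_-$ and up for $r=r_+$. The first slice has weight $r'(w-n)+r$, which differs from $n^{k-1}$ by less than $w$. Since $r_-w\le n^k-w$ and $r_+w\ge n^k+w$, both slices are subabundant for $r=r_-$, and both are superabundant for $r=r_+$. By Theorem \ref{thm:slicing}, it remains to show that both have maximal rank.

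\begin{itemize}
\item \emph{First slice.} It consists of $r'$ tangent spaces and $r''$ points in $V^{\otimes(k-1)}$. The tangent spaces are independent by Theorem \ref{thm:AOP}, and we conclude by Remark \ref{rmk:points}.

\item \emph{Second slice.} It consists of $r''$ tangent spaces and $r'$ fibres in direction $1$, in $\C^{n-1}\otimes V^{\otimes(k-1)}$. Slice the second factor into $n$ lines, and assign $d_j$ tangent spaces and $f_j$ fibres to the $j$-th piece. This piece has ambient dimension $m=(n-1)n^{k-2}$ and weight
\[
d_j(w-n-1)+f_j(n-1)+r''.
\]
Put $\rho=n^{k-2}/w$. Since $w-n-1\equiv-1\pmod{n-1}$, there are integers $d,f$ with $|d-(n-1)\rho|\le n$ and
\[
d(w-n-1)+f(n-1)+r''=m.
\]
Set $(d_j,f_j)=(d,f)$ for $j<n$, and set $d_n=r''-(n-1)d$ and $f_n=r'-(n-1)f$. The first $n-1$ pieces are both subabundant and superabundant. So, by Theorem \ref{thm:slicing} and Remark \ref{rmk:points}, it is enough to show that in each piece the $d_j$ tangent spaces and $f_j$ fibres are independent.

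For this, slice the factor $\C^{n-1}$ into lines and distribute the $d_j$ tangent spaces as evenly as possible. We obtain configurations in $V^{\otimes(k-2)}$, each with $t\le\lceil d_j/(n-1)\rceil$ tangent spaces and $d_j-t+f_j$ points. They are subabundant by Lemma \ref{lem:A2}, and they have maximal rank by Theorem \ref{thm:AOP} and Remark \ref{rmk:points}. Theorem \ref{thm:slicing} now gives the required independence.\qedhere
\end{itemize}
\end{proof}

\appendix
\section{Numerical estimates}\label{app}

\begin{lemma}\label{lem:A1}
Assume that $3200\le k<24n$ and $z\le2n^k/w+6$. Let $\lambda=\lceil24n^2/w\rceil+2$. Then
\begin{enumerate}
\item $\lambda\le n/32$ and $z\le3n^k/w$;
\item $4(z+n)$ and $z+6w(n+1)$ are both at most $n^{k-1}/8$;
\item $w\ge w_{k-1}\ge18n$ and $102w^2\le n^{k/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $n>133$, so $\frac{24}{25}kn\le w\le kn<24n^2$. Also $3<72n/k$. Hence
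\[
\lambda\le25n/k+3\le97n/k\le n/32.
\]
Since $n^k/w\ge6$, we get $z\le3n^k/w\le4n^{k-1}/k\le n^{k-1}/800$. This proves (1). It also proves (2), because $4n$ and $6w(n+1)\le288n^3$ are smaller than $n^{k-1}/16$. Finally, $w_{k-1}\ge3199(n-1)\ge18n$, and $102w^2\le102\cdot24^2n^4<n^7$.
\end{proof}

\begin{lemma}\label{lem:A2}
In the proof of Proposition \ref{pro:defect}, the numbers $r',r'',d_j,f_j$ are nonnegative, and
\[
r'\le\frac{n^{k-1}}{w_{k-1}}-n,\qquad
t\le\frac{n^{k-2}}{w_{k-2}}-n,\qquad
t(w_{k-2}-1)+d_j+f_j\le n^{k-2}.
\]
\end{lemma}
\begin{proof}
For $n\ge4$ and $k\ge10$ we have $n^{k-5}\ge2k^2$. As $w\le kn$, this gives $\rho\ge2nw$. From $|r-n^2\rho|\le2$ we get
\[
|r'-n\rho|\le2,\qquad|r''-n(n-1)\rho|\le4.
\]
Since $m=(n-1)\rho w$, the equation that defines $f$ gives $|f-\rho|\le(4+nw)/(n-1)\le2w$. It follows that, for every $j$ including $j=n$,
\[
|d_j-(n-1)\rho|\le n^2,\qquad|f_j-\rho|\le2nw.
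\]
So all these numbers are nonnegative, and $t\le\rho+2n$. The first two inequalities follow from
\[
\frac{n^{k-1}}{w_{k-1}}-n\rho\ge\frac{n(n-1)\rho}w\ge n+2,\qquad
\frac{n^{k-2}}{w_{k-2}}-\rho\ge\frac{2(n-1)\rho}w\ge3n.
\]
For the last one,
\begin{align*}
t(w_{k-2}-1)+d_j+f_j&\le(\rho+2n)(w-2n+1)+n\rho+n^2+2nw\\
&\le\rho w-(n-1)\rho+5nw\le\rho w=n^{k-2}.\qedhere
\end{align*}
\end{proof}

\end{document}
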